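\documentclass[prx,onecolumn,english,superscriptaddress,floatfix]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\def\ket#1{| #1 \rangle}
\def\bra#1{\langle #1 |}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\IQ}{\mathcal{I}_Q}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Exact Limits of Postselected Metrology over a Range of Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Postselection can raise the quantum Fisher information of a probe far above the Heisenberg limit. The known bounds restrict the product of this information and the success probability, and they are saturated by filters tuned to the unknown parameter itself. Here we find the limits that apply when one protocol must work over a range of parameter values. We bound the postselected information of any adaptive protocol by a Kramers--Kronig transform of its success probability. The bound implies the known one. For $N$ uses of a phase gate and any admissible success probability, a single protocol saturates it at all phases simultaneously. We then show that the smallest worst-case estimation error that postselection allows on a window of width $W$ is exactly $\min\{W/(2N+2),\pi/(N+2)\}$. Finally, we determine the cost of surpassing the Heisenberg limit by a factor $g$ throughout the window. For large $N$ this is impossible if $gW>2\pi$. If $gW<2\pi$, the optimal success probability and the optimal efficiency are $e^{-N\Lambda+o(N)}$, with an explicit exponent $\Lambda(g,W)$. The exponent of the success probability is the same whether precision is measured by Fisher information or by the actual error.
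\end{abstract}
\maketitle

\section{Introduction}
The precision with which a parameter $\theta$ can be inferred from a quantum state is commonly assessed by the quantum Fisher information (QFI) $\IQ$, through the Cram\'er--Rao inequality
\[
\mathrm{Var}(\theta_e)\geq 1/\IQ(\theta)
\]
for unbiased estimators $\theta_e$. Suppose that $\theta$ is imprinted by a Hamiltonian $\theta\hat A$ acting for a total time $T$, and let $\Delta=T(a_{\max}-a_{\min})$, where $a_{\max}$ and $a_{\min}$ are the extreme eigenvalues of $\hat A$. Every protocol without postselection obeys the Heisenberg limit (HL) $\IQ\leq\Delta^2$ \cite{GLM}. If a single run has to work on a fixed interval of parameter values, the smallest error is asymptotically $\pi/\Delta$ \cite{Gorecki}.

The states that pass a filter can carry a QFI far above $\Delta^2$ \cite{AS}. Das, Modak and Bera \cite{DMB} quantified this advantage by the efficiency $\xi=p\,\IQ$, where $p$ is the probability of passing. For $T=1$ they proved $\xi\leq4\|\hat A^2\|_{\rm op}$. Once the spectrum of $\hat A$ is centered, this reads
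\begin{equation}\label{old}
\xi\leq\Delta^2 .
\end{equation}
They also saturated the bound with a three-level scheme. The inequality follows as well from the general fact that $\xi$ cannot exceed the QFI before the filter \cite{Combes}. Lossless filters with arbitrarily small $p$ have since been constructed and tested \cite{Lupu,Jenne}, classified for pure states \cite{Salvati,Yang1}, and extended to a class of mixed states \cite{Yang2}. Recently, the postselected QFI has been expressed through a conditional uncertainty of the generator \cite{JiHofmann}.

These optimality results are local: the filter is tuned to the value of $\theta$ that one wants to learn. Away from that value the enhancement fades, as it does in Ref.~\cite{DMB} and in a recent interferometric experiment \cite{Fukuda}. At the opposite extreme of a completely unknown phase, postselection can bring a poor probe up to the HL, but not beyond it \cite{Fiurasek,Gendra,CYY}. In practice one usually knows that $\theta$ lies in some window, and neither theory says what is then possible.

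In this article, we answer that question in three steps. We first replace Eq.~(\ref{old}) by a stronger bound, which can be saturated at every $\theta$ at once (Theorem~\ref{thm:KK}). We then find the exact worst-case error of postselected phase estimation on any window, for any number of gates (Theorem~\ref{thm:minimax}). Finally, we show that a fixed gain over the HL throughout a window forces the efficiency to be exponentially smaller than Eq.~(\ref{old}) allows, and we compute the optimal exponent (Theorem~\ref{thm:cost}).

\section{Postselected protocols and their Fisher information}
We allow finite-dimensional ancillas, and we allow the evolution to be cut into steps $t_1+\dots+t_n=T$ with arbitrary $\theta$-independent operations in between. This includes entangled probes, mixed probes, feedback and intermediate filters. After all states and operations are purified, a successful run is described by the unnormalized vector
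\begin{equation}
\ket{\Psi(\theta)}=\hat F\hat V_ne^{-i\theta t_n\hat A}\cdots\hat V_1e^{-i\theta t_1\hat A}\ket{\psi_i},
\qquad p(\theta)=\|\Psi(\theta)\|^2 ,
\end{equation}
where the $\hat V_k$ are unitary and $\hat F$ is a projector. The setting of Ref.~\cite{DMB} has $n=T=1$. We assume $p\not\equiv0$. Centering the spectrum of $\hat A$ only changes a global phase. Then $\Psi$ and $p(z)=\langle\Psi(\bar z)|\Psi(z)\rangle$ are entire functions of $z=x+iy$, with
\begin{equation}\label{type}
\|\Psi(z)\|\leq e^{\Delta|y|/2},\qquad |p(z)|\leq e^{\Delta|y|}.
\end{equation}
Let $\dot\Psi_\perp$ be the component of $\partial_\theta\Psi$ orthogonal to $\Psi$. Discarding purifying systems cannot increase the QFI, so the postselected QFI satisfies
\begin{equation}\label{qfi}
\IQ(\theta)\leq4\|\dot\Psi_\perp(\theta)\|^2/p(\theta),
\end{equation}
with equality if nothing is discarded.

An \emph{$N$-gate protocol} is one that uses the qubit gate $e^{-i\theta\hat\sigma_z/2}$ a total of $N$ times. It has $\Delta=N$ and
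\begin{equation}\label{poly}
\ket{\Psi(\theta)}=\sum_{k=0}^Ne^{i(k-N/2)\theta}\ket{v_k}
\end{equation}
for some vectors $v_k$. Any generator can run an $N$-gate protocol for the rescaled phase $\theta\Delta/N$: one uses its two extreme eigenvectors and cuts $T$ into $N$ equal steps. The following converse is a standard factorization from quantum signal processing \cite{Haah,Motlagh}. Its proof is recalled in Appendix~\ref{app:real}.

\begin{lemma}\label{lem:real}
Every function of the form (\ref{poly}) with $\|\Psi(\theta)\|\leq1$ for all real $\theta$ is produced by an $N$-gate protocol.
\end{lemma}

\section{Bounding postselected metrology through the success probability}
Equation~(\ref{old}) uses the success probability at one point. The optimal bound uses the whole function.

\begin{definition}
The effective spectral width of a protocol, at a point where $p(\theta)>0$, is
\begin{equation}\label{width}
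\Delta_p(\theta)=\Delta+\frac1\pi\int_0^\infty\ln\frac{p(\theta+x)\,p(\theta-x)}{p(\theta)^2}\,\frac{dx}{x^2}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:KK}
(a) For every protocol and every $\theta$ with $p(\theta)>0$, the integral (\ref{width}) converges, and
\begin{equation}\label{KK}
\sqrt{\IQ(\theta)}\leq\Delta_p(\theta),\qquad
\xi\leq p\,\Delta_p^2\leq\Delta^2-\dot p^{\,2}/p .
\end{equation}
(b) Let $p\not\equiv0$ be any trigonometric polynomial of degree at most $N$ with $0\leq p\leq1$. There is an $N$-gate protocol with success probability $p$ for which $\sqrt{\IQ(\theta)}=\Delta_p(\theta)$ at every $\theta$ with $p(\theta)>0$.
\end{theorem}

By Eq.~(\ref{poly}), part (b) covers every success probability that $N$ gates can produce. The theorem therefore gives the complete optimal trade-off between the functions $p$ and $\IQ$. The scalar inequality underlying part (a) belongs to the classical family of Bernstein inequalities with a majorant \cite{Levin,BE}; we give a direct proof.

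\begin{proof}
(a) Set $u=\frac12\ln p$ on the real axis, and elsewhere
\begin{equation}\label{u}
u(x+iy)=\frac{\Delta|y|}2+\frac1{2\pi}\int_{-\infty}^{\infty}\frac{|y|\ln p(t)}{(t-x)^2+y^2}\,dt\;\leq\;\frac{\Delta|y|}2 .
\end{equation}
A subharmonic function that is bounded above in a half-plane lies below the Poisson integral of its boundary values \cite{Ransford}. Thus:
\begin{quote}
($*$) If $V$ is subharmonic in $\mathbb C$, $V-\Delta|y|/2$ is bounded above, and $V\leq\frac12\ln p$ on $\mathbb R$, then $V\leq u$.
\end{quote}
By Eq.~(\ref{type}), this applies to $\ln\|\Psi\|$ and to $\frac12\ln|p|$. In particular $u\not\equiv-\infty$, so $\ln p(t)/(1+t^2)$ is integrable. The logarithm in Eq.~(\ref{width}) is $O(x^2)$ near $x=0$, so that integral converges absolutely. Dominated convergence gives
\begin{equation}\label{normal}
\frac{u(\theta+iy)-u(\theta)}y=\frac\Delta2+\frac1{2\pi}\int_0^\infty\ln\frac{p(\theta+x)p(\theta-x)}{p(\theta)^2}\frac{dx}{x^2+y^2}
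\;\longrightarrow\;\frac{\Delta_p(\theta)}2\qquad(y\downarrow0).
\end{equation}

Fix $\theta$. Let $v$ be the unit vector along $\dot\Psi_\perp(\theta)$, or $v=0$ if that vector vanishes. The entire function
\[
f(z)=\tfrac12\big[\langle v|\Psi(z)\rangle+\langle\Psi(\bar z)|v\rangle\big]
\]
is real on $\mathbb R$, where $f^2\leq p$. It has $f(\theta)=0$ and $\dot f(\theta)=\|\dot\Psi_\perp(\theta)\|$. Consider the two roots
\[
X_\pm=f\pm i\sqrt{p-f^2}
\]
of $X^2-2fX+p=0$, and put $V=\ln\max_\pm|X_\pm|$. Away from the isolated zeros of $p-f^2$, the roots are locally analytic, so $V$ is subharmonic there. Since $e^V$ is continuous, $V$ is subharmonic in all of $\mathbb C$. On the real axis $|X_\pm|=\sqrt p$, and everywhere $|X_\pm|\leq(1+\sqrt2)e^{\Delta|y|/2}$. Hence $V\leq u$ by ($*$).

At $\theta$ we have $\dot X_\pm/X_\pm=\dot p/(2p)\mp i\dot f/\sqrt p$, and therefore
\[
V(\theta+iy)=u(\theta)+y\,\dot f(\theta)/\sqrt{p(\theta)}+O(y^2)\qquad(y\downarrow0).
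\]
Comparison with Eq.~(\ref{normal}) yields $2\dot f/\sqrt p\leq\Delta_p$. With Eq.~(\ref{qfi}), this proves $\sqrt{\IQ}\leq\Delta_p$.

For the last inequality, choose $E$ analytic in the upper half-plane with $\ln|E|=u$. Near a real point with $p>0$, the modulus of $E/\sqrt p$ tends to one on the axis. Schwarz reflection thus continues $E$ to the lower half-plane as $E(z)=p(z)/\overline{E(\bar z)}$. Since $|p|\leq e^{2u}$, the continuation obeys
\begin{equation}\label{Ebound}
|E(z)|\leq e^{u(z)}\leq e^{\Delta|y|/2}.
\end{equation}
The real zeros of $p$ are therefore removable singularities, and $E$ is entire. Bernstein's inequality \cite{Levin} states that an entire function bounded by $e^{\Delta|y|/2}$ has $|\dot E|\leq\Delta/2$ on $\mathbb R$. By the Cauchy--Riemann equations,
\begin{equation}\label{logder}
\dot E/E=\dot p/(2p)-i\Delta_p/2 .
\end{equation}
Thus $p\Delta_p^2+\dot p^{\,2}/p=4|\dot E|^2\leq\Delta^2$.

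(b) By the Fej\'er--Riesz theorem, $p(\theta)=|P(e^{i\theta})|^2$ for a polynomial $P$ of degree $d\leq N$ whose roots satisfy $|\zeta_j|\geq1$. In the upper half-plane, each function $\ln|\zeta_j-e^{iz}|$ is the Poisson integral of its boundary values. For $|\zeta_j|>1$ this holds by boundedness, and for $|\zeta_j|=1$ by monotone convergence. Hence we may take $E(z)=e^{-iNz/2}P(e^{iz})$. By Lemma~\ref{lem:real},
\begin{equation}\label{optimal}
\ket{\Psi(\theta)}=\frac{E(\theta)\ket0+\overline{E(\theta)}\ket1}{\sqrt2}
\end{equation}
is produced by an $N$-gate protocol, and its success probability is $p$. The normalized state is $(e^{-i\varphi}\ket0+e^{i\varphi}\ket1)/\sqrt2$, where $\dot\varphi=\Delta_p/2$ by Eq.~(\ref{logder}). Its QFI is $4\dot\varphi^2=\Delta_p^2$.
\end{proof}

In the language of Ref.~\cite{DMB}, the logarithmic derivatives of the two amplitudes in Eq.~(\ref{optimal}) play the role of the intrinsic weak values, whose real parts here are $\pm\Delta_p/2$. The optimal amplitude $E$ is the minimum-phase function of modulus $\sqrt p$, and Eq.~(\ref{width}) is its Kramers--Kronig relation. A related link between weak values and group delays was noted in Ref.~\cite{Solli}.

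\subsection{A sum rule and the limits of information preservation}
Theorem~\ref{thm:KK} shows that a small success probability gives no advantage by itself. For constant $p$ it gives $\IQ\leq\Delta^2$, whereas Eq.~(\ref{old}) allows $\Delta^2/p$. An advantage at $\theta$ requires $p$ to be larger at other parameter values.

\begin{corollary}\label{cor:sum}
(a) If a protocol saturates Eq.~(\ref{old}) on an open interval, then $p\equiv1$.
(b) Every $N$-gate protocol satisfies
\begin{equation}\label{sumrule}
\frac1{2\pi}\int_{-\pi}^{\pi}\sqrt{\IQ(\theta)}\,d\theta\leq N ,
\end{equation}
with equality for the protocol (\ref{optimal}) whenever $p$ has no real zeros.
\end{corollary}

\begin{proof}
(a) Equation~(\ref{KK}) forces $\dot p=0$ on the interval. Since $p$ is analytic, it is constant. Then $\Delta_p=\Delta$ and $\Delta^2=\xi\leq p\Delta^2$.

(b) Substituting $E=e^{-iNz/2}P(e^{iz})$ into Eq.~(\ref{logder}) gives
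\begin{equation}\label{poisson}
\Delta_p(\theta)=N-d+\sum_{j=1}^d\frac{|\zeta_j|^2-1}{|\zeta_j-e^{i\theta}|^2}.
\end{equation}
Each term of the sum has mean one if $|\zeta_j|>1$, and vanishes if $|\zeta_j|=1$.
\end{proof}

Postselection can therefore only move $\sqrt{\IQ}$ from some phases to others. For a pure qubit output, Eq.~(\ref{sumrule}) is the spherical form of Spijker's lemma on the length of rational curves \cite{WT}.

As an example, the three-level scheme of Ref.~\cite{DMB} populates the eigenvalues $\pm\lambda$, so that $\Delta=2\lambda$. In a shifted and rescaled phase $\vartheta$, it has
\[
p=\sin^2(\vartheta/2)+t^2\cos^2(\vartheta/2),\qquad\IQ=\Delta^2t^2/p^2,
\]
where $0<t<1$ is set by the filter. Here $P(\zeta)=[1+t-(1-t)\zeta]/2$, and Eq.~(\ref{poisson}) gives $\Delta_p=\Delta t/p$. The scheme saturates Eq.~(\ref{old}) only once per period, but it saturates $\sqrt{\IQ}\leq\Delta_p$ everywhere. Its loss of information away from the operating point is unavoidable for that success probability.

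\section{The smallest estimation error on a window}
A large QFI does not guarantee a small error in a single run, so we now turn to the error itself. Let $\theta$ be known to lie in a window of width $W$. By shifting the parameter, we take the window to be $J=[-\delta,\delta]$ with $\delta=W/2$. From now on we require $p>0$ on $J$. Estimators may be biased.

\begin{definition}
The angular error $\varepsilon(\theta)\in[0,\pi]$ of an estimate $\theta_e$ is given by
\begin{equation}
\cos\varepsilon(\theta)=\mathbb E\big[\cos(\theta_e-\theta)\,\big|\,\text{success}\big].
\end{equation}
\end{definition}

Equivalently, $4\sin^2(\varepsilon/2)$ is the mean of the usual phase cost $4\sin^2[(\theta_e-\theta)/2]$. Our lower bounds rest on the following lemma, which says that accurately estimated states are linearly independent. It is in the spirit of Ingham's inequality \cite{Ingham}.

\begin{lemma}\label{lem:indep}
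Let $x_j=x_0+jh$ for $j=0,\dots,m$, with $m\geq1$ and $0<(m+1)h\leq2\pi$. Suppose that one measurement, applied to the unit vector $\psi_j$, estimates $x_j$ with angular error at most $\varepsilon<h/2$, for every $j$. Then, for all complex $a_j$,
\begin{equation}\label{riesz}
\Big\|\sum_ja_j\psi_j\Big\|\geq\kappa\Big(\sum_j|a_j|^2\Big)^{1/2},\qquad
\kappa=\frac{\cos\varepsilon-\cos(h/2)}{2[1-\cos(h/2)]}.
\end{equation}
If instead the root-mean-square errors are at most $\varepsilon<h/2$, the inequality holds with $\kappa=(1-4\varepsilon^2/h^2)/2$, without any upper limit on $(m+1)h$.
\end{lemma}

\begin{proof}
Write the measurement as $\hat M(s)\,\nu(ds)$, where $s$ is the estimate and $\nu$ is a scalar measure. For fixed $s$, define
\[
c_j=a_j\hat M(s)^{1/2}\psi_j,\qquad c=\sum_jc_j,\qquad w_j=\cos(h/2)-\cos(x_j-s).
\]
We claim that
\begin{equation}\label{claim}
\sum_jw_j\|c_j\|^2\geq-2[1-\cos(h/2)]\,\|c\|\Big(\sum_j\|c_j\|^2\Big)^{1/2}.
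\end{equation}
This is clear if all $w_j\geq0$. Otherwise, after shifting $s$ by a multiple of $2\pi$, we have $|x_k-s|<h/2$ for some $k$. The nodes are at least $h$ apart on the circle, so $w_k<0$ and $w_j>0$ for $j\neq k$. Put $\beta_j=(x_0+jh-s-h/2)/2$. Then $w_j=2\sin\beta_j\sin\beta_{j+1}$, and
\[
\sum_{j=0}^m\frac1{w_j}=\sum_{j=0}^m\frac{\cot\beta_j-\cot\beta_{j+1}}{2\sin(h/2)}
=\frac{\sin[(m+1)h/2]}{2\sin(h/2)\sin\beta_0\sin\beta_{m+1}}\leq0,
\]
because $-\pi<\beta_0<0<\beta_{m+1}<\pi$. Thus $\sum_{j\neq k}1/w_j\leq1/|w_k|$, and the Cauchy--Schwarz inequality gives
\[
\sum_{j\neq k}w_j\|c_j\|^2\geq|w_k|\,\|c-c_k\|^2\geq|w_k|\big(\|c_k\|^2-2\|c\|\|c_k\|\big).
\]
Since $|w_k|\leq1-\cos(h/2)$, Eq.~(\ref{claim}) follows.

Now integrate Eq.~(\ref{claim}) over $s$. The left side becomes at most $-[\cos\varepsilon-\cos(h/2)]\sum_j|a_j|^2$. By Cauchy--Schwarz, the right side becomes at least $-2[1-\cos(h/2)]\,\|\sum_ja_j\psi_j\|\,(\sum_j|a_j|^2)^{1/2}$. This proves Eq.~(\ref{riesz}).

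For the last statement, multiply all nodes and estimates by a small $r>0$. The mean cosines are then at least $1-r^2\varepsilon^2/2$. Apply Eq.~(\ref{riesz}) and let $r\to0$.
\end{proof}

\begin{theorem}\label{thm:minimax}
For every $N\geq1$ and $0<W\leq2\pi$, the minimum over all postselected $N$-gate protocols and all measurements is
\begin{equation}\label{minimax}
\min\;\max_{\theta\in J}\varepsilon(\theta)=\min\Big\{\frac W{2(N+1)},\frac\pi{N+2}\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Let $h$ be twice the right side, let $m=N+1$, and put $x_j=-\delta+jh\in J$ for $j=0,\dots,m$. By Eq.~(\ref{poly}), the $N+2$ vectors $\Psi(x_j)$ lie in a space of dimension at most $N+1$. They are linearly dependent, so Lemma~\ref{lem:indep} gives $\max_j\varepsilon(x_j)\geq h/2$.

We describe the matching protocol for any $m+1$ equally spaced nodes with $mh<2\pi$, since it is needed again below. Define
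\begin{equation}\label{fk}
s_j=2\sin\frac{\theta-x_j}2,\qquad S=\prod_{j=0}^ms_j,\qquad f_k=\prod_{j\neq k,k+1}s_j,\qquad
\ket{\Psi(\theta)}=C\sum_{k=0}^{m-1}f_k\ket k .
\end{equation}
The $f_k$ have no common zero. We measure $k$ and report $\theta_k=x_k+h/2$. Since $\cos(h/2)-\cos(\theta-\theta_k)=s_ks_{k+1}/2$, the same telescoping as before gives
\begin{equation}\label{telescope}
\sum_{k=0}^{m-1}f_k^2\,\big[\cos(h/2)-\cos(\theta-\theta_k)\big]
=\frac{S^2}2\sum_{k=0}^{m-1}\frac1{s_ks_{k+1}}
=\frac{\sin(mh/2)}{2\sin(h/2)}\,\frac{S^2}{s_0s_m}.
\end{equation}
On $[x_0,x_m]$ we have $s_0\geq0\geq s_m$. The expression is therefore nonpositive, which means $\varepsilon(\theta)\leq h/2$ on that interval.

For $m=N+1$, each $f_k$ has $N$ factors, so Lemma~\ref{lem:real} applies when $C>0$ is small enough. If $h=W/(N+1)$, then $[x_0,x_m]=J$ and we are done. If $h=2\pi/(N+2)$, add one outcome with $f_m=S/(s_0s_m)$ and estimate $x_m+h/2$. It contributes $-S^2/(2s_0s_m)$, which cancels Eq.~(\ref{telescope}). Hence $\varepsilon=h/2$ for all $\theta$.
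\end{proof}

The value $\pi/(N+2)$ is the known optimum without postselection for a completely unknown phase \cite{BW,vanDam}. Theorem~\ref{thm:minimax} shows that, for large $N$, a window and unlimited postselection improve on it by exactly the factor $2\pi/W$.

The lemma also applies to a single use of a generator with $D$ distinct eigenvalues. The vectors $\Psi(\theta)$ then span at most $D$ dimensions, so the worst-case root-mean-square error of one successful run is at least $W/(2D)$. For a three-level probe this is $W/6$, however large its postselected QFI.

\section{The cost of surpassing the Heisenberg limit on a window}
It remains to find how often such enhanced protocols can succeed.

\begin{definition}
Let $g>1$. A protocol has \emph{information gain} $g$ if $\IQ\geq g^2\Delta^2$ throughout $J$. It has \emph{accuracy gain} $g$ if its error is at most $\pi/(g\Delta)$ throughout $J$. We write $P_{\rm inf}$ and $P_{\rm acc}$ for the suprema of $\min_Jp$ over these two classes. We write $\Xi$ for the supremum of $\min_J\xi/\Delta^2$ over protocols with information gain $g$.
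\end{definition}

Equation~(\ref{old}) gives only $\Xi\leq1$ and $P_{\rm inf}\leq1/g^2$. Both values are attained when the window is a single point.

\begin{theorem}\label{thm:cost}
(a) Consider $N$-gate protocols and the angular error, with fixed $g>1$ and $0<W\leq2\pi$. If $gW>2\pi$, information gain $g$ is impossible, and accuracy gain $g$ is impossible for all large $N$. If $gW<2\pi$, then $P_{\rm inf}$, $P_{\rm acc}$ and $\Xi$ are each $e^{-N\Lambda(g,W)+o(N)}$, where
\begin{equation}\label{Lambda}
\Lambda(g,W)=\frac{2g}\pi\int_0^{W/2}\artanh\frac{\cos(\pi/2g)}{\cos(x/2)}\,dx .
\end{equation}
Moreover, $P_{\rm inf}\leq e^{-N\Lambda(g,W)}$ for every $N$.

(b) Consider all protocols for an arbitrary generator, and the root-mean-square error. For fixed $g>1$ and $\Delta W\to\infty$, the three quantities are each $e^{-\Delta W[\Lambda_0(g)+o(1)]}$, where
\begin{equation}\label{Lambda0}
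\Lambda_0(g)=\frac g\pi\ln\cot\frac\pi{4g}.
\end{equation}
Moreover, $P_{\rm inf}\leq[\tan(\pi/4g)]^{g\Delta W/\pi}$ for all $\Delta$ and $W$.
\end{theorem}

The amplitudes of such protocols oscillate on $J$ faster than their highest frequency. Such superoscillations are known to be exponentially costly \cite{FK}. Theorem~\ref{thm:KK} and Lemma~\ref{lem:indep} allow us to turn the two metrological requirements into constraints on a subharmonic function, without losing anything in the exponent. We then use a Jensen-type inequality, proved in Appendix~\ref{app:jensen}.

\begin{lemma}\label{lem:jensen}
Let $V\leq\Delta|y|/2$ be subharmonic in $\mathbb C$, with $V(0)>-\infty$ and Riesz measure $\mu=\nabla^2V/2\pi$. Then
\begin{equation}\label{jensen}
V(0)\leq\Delta B-\int_{(-b,b)}G\,d\mu
\end{equation}
in each of the following cases:
\begin{align*}
&\text{(i) $V$ is $2\pi$-periodic and $0<b<\pi$:}&&G(x)=\arcosh\frac{\tan(b/2)}{|\tan(x/2)|},&&B=\arsinh\tan\frac b2;\\
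&\text{(ii) $V$ is arbitrary and $b>0$:}&&G(x)=\arcosh\frac b{|x|},&&B=\frac b2 .
\end{align*}
In case (i), equality holds if $V$ is continuous, harmonic off the real axis and zero for real $b\leq|x|\leq\pi$, and $V-\Delta|y|/2$ is bounded.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
The statements for $gW>2\pi$ follow from Eqs.~(\ref{sumrule}) and (\ref{minimax}). We prove the remaining upper bounds for (a) and (b) together, using cases (i) and (ii) of the lemma, respectively. In (b), rescaling $\theta$ allows us to fix $W$ and let $\Delta\to\infty$. Put $\gamma=\pi/2g$, and choose $b>\delta$ by
\begin{equation}\label{b}
\text{(a)}\quad\sin\frac b2=\frac{\sin(\delta/2)}{\sin\gamma},\qquad\qquad\text{(b)}\quad b=\frac\delta{\sin\gamma}.
\end{equation}
In (a), the condition $gW<2\pi$ means $\delta/2<\gamma$, so there is a solution $b<\pi$. Appendix~\ref{app:jensen} shows that
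\begin{equation}\label{Phi}
\Phi:=\frac g\pi\int_JG\,dx-2B
\end{equation}
equals $\Lambda(g,W)$ in (a) and $W\Lambda_0(g)$ in (b).

\emph{Information gain.} By Eq.~(\ref{Ebound}), $u(z)=\max\{\ln|E(z)|,\ln|E(\bar z)|\}$, so $u$ is subharmonic. It is periodic in (a). Its normal derivative jumps by $\Delta_p$ across $J$. Its Riesz measure on $J$ therefore has density $\Delta_p/2\pi$, which is at least $g\Delta/2\pi$ by Theorem~\ref{thm:KK}. Lemma~\ref{lem:jensen} with $V=u$ gives
\begin{equation}\label{center}
p(0)\leq e^{-\Delta\Phi}.
\end{equation}

\emph{Efficiency.} Fix $0<r<\delta$, and let $\Phi_r$ be the value of $\Phi$ for a window of width $W-2r$. Applying Eq.~(\ref{center}) to shifted windows gives $p\leq e^{-\Delta\Phi_r}$ on $[-r,r]$. On the circle $|z|=1/\Delta$, the Poisson weight of $[-r,r]$ in Eq.~(\ref{u}) tends uniformly to one, and $\ln p\leq0$ elsewhere. On that circle, therefore,
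\[
\ln\|\Psi\|\leq u\leq\tfrac12-[1-o(1)]\Delta\Phi_r/2 .
\]
Cauchy's estimate yields $\xi(0)\leq4\|\dot\Psi(0)\|^2\leq4e\Delta^2e^{-[1-o(1)]\Delta\Phi_r}$. Letting $\Delta\to\infty$ and then $r\to0$ proves the upper bound on $\Xi$.

\emph{Accuracy gain.} Fix $1<g'<g$, and put $h=2\pi/(g'\Delta)$ and $M=\lfloor\delta/h\rfloor$. For large $\Delta$, Lemma~\ref{lem:indep} applies to $\psi_j=\Psi(jh)/\sqrt{p(jh)}$, $|j|\leq M$, with $\kappa\to(1-g'^2/g^2)/2>0$. Thus $\psi_0$ is at distance at least $\kappa$ from the span of the other $\psi_j$. There is then a unit vector $v$ with
\[
|\langle v|\Psi(0)\rangle|\geq\kappa\sqrt{p(0)},\qquad\langle v|\Psi(jh)\rangle=0\quad(0<|j|\leq M).
\]
The Riesz measure of $V=\ln|\langle v|\Psi\rangle|$ has mass at least one at each of these zeros, and $V$ is periodic in (a). Lemma~\ref{lem:jensen} gives
\[
\ln\kappa+\tfrac12\ln p(0)\leq\Delta B-2\sum_{j=1}^MG(jh).
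\]
Since $G$ is decreasing and integrable on $(0,\delta]$, the sums $h\sum_jG(jh)$ tend to $\int_0^\delta G\,dx$. Hence $\limsup\Delta^{-1}\ln P_{\rm acc}\leq2B-(g'/\pi)\int_JG\,dx$. The right side tends to $-\Phi$ as $g'\to g$.

Protocols attaining these exponents for $P_{\rm inf}$ and $P_{\rm acc}$ are constructed in Appendix~\ref{app:attain}. The lower bound on $\Xi$ follows from $\Xi\geq g^2P_{\rm inf}$.
\end{proof}

For example, keeping $\sqrt{\IQ}$ at twice the HL throughout a window requires $p\leq(\sqrt2-1)^{2\Delta W/\pi}$ at its center. A simpler bound follows by taking $V=u$ and $b=\delta$ in case (ii) of Lemma~\ref{lem:jensen}, where $\int_JG\,dx=\pi\delta$. Every protocol satisfies
\begin{equation}
\min_{\theta\in J}\sqrt{\IQ(\theta)}\leq\Delta+\frac2W\ln\frac1{p(0)}.
\end{equation}
At a single point, postselection can multiply $\Delta$ by $1/\sqrt p$. Uniformly over a window, it can only add a term logarithmic in $1/p$.

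\section{Conclusion}
We have determined what postselection can achieve when the parameter is not known in advance. For a phase gate, the success probability fixes the optimal postselected QFI at every phase through Eq.~(\ref{width}). The efficiency bound of Ref.~\cite{DMB} follows from this relation, and no nontrivial filter can saturate that bound on an interval. On a window of width $W$, the HL can be surpassed by any factor below $2\pi/W$, both in Fisher information and in actual error. The cost is exponential, with the exponent (\ref{Lambda}).

The limits allow arbitrary parameter-independent operations, so they remain valid when such noise acts between the encoding steps. The protocols that attain them assume noiseless control and, for a general generator, an evolution that can be interrupted. We have not determined the subexponential factors in Theorem~\ref{thm:cost} or treated its boundary case $gW=2\pi$. The optimal exponents for noisy encodings and for several parameters are also left open.

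\appendix

\section{Realizing a prescribed postselected state}\label{app:real}
We prove Lemma~\ref{lem:real}. By the Fej\'er--Riesz theorem, $1-\|\Psi(\theta)\|^2=|Q(e^{i\theta})|^2$ for a polynomial $Q$ of degree at most $N$. Append to $\Psi$ the orthogonal component $e^{-iN\theta/2}Q(e^{i\theta})\ket{\text{fail}}$, which the final filter will remove. We may thus assume $\|\Psi\|\equiv1$.

For $N\geq1$, the coefficient of $e^{iN\theta}$ in $\|\Psi\|^2$ gives $\langle v_0|v_N\rangle=0$. Let $\hat\Pi$ project onto the span of $v_N$, and put $\hat D=e^{i\theta/2}\hat\Pi+e^{-i\theta/2}(\hat1-\hat\Pi)$. Since $\hat\Pi v_0=0$ and $(\hat1-\hat\Pi)v_N=0$, the unit vector $\hat D^{-1}\Psi$ has the form (\ref{poly}) with $N-1$ in place of $N$. One gate implements $\hat D$: record the value of $\hat\Pi$ coherently in the probe qubit, apply the gate, and undo the recording. Induction on $N$ completes the proof.

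\section{The Jensen-type inequality and the exponents}\label{app:jensen}
We use the Riesz decomposition in the following form \cite{Ransford}. If $Y\leq0$ is subharmonic on a domain with Green function $\mathcal G$ and has Riesz measure $\mu$, then $Y(0)\leq-\int\mathcal G(0,\cdot)\,d\mu$. Equality holds if $Y$ tends to zero at the boundary.

The map $t=2\tau\omega/(1+\omega^2)$ takes the unit disc conformally onto $\Omega_\tau=\mathbb C\setminus\{t\in\mathbb R:|t|\geq\tau\}$. The Green function of $\Omega_\tau$ is therefore $\mathcal G(0,t)=-\ln|\omega|$. In particular,
\[
\mathcal G(0,t)=\arcosh(\tau/|t|)\quad(-\tau<t<\tau),\qquad\mathcal G(0,\pm i)=\arsinh\tau .
\]

\emph{Case (ii).} The function $\re\sqrt{b^2-z^2}$ is harmonic on $\Omega_b$. It is at least $|y|$, because twice its square is $|b^2-z^2|+b^2-x^2+y^2\geq2y^2$. Apply the Riesz decomposition to $Y=V-\frac\Delta2\re\sqrt{b^2-z^2}$, and discard the part of $\mu$ off the real axis. This gives Eq.~(\ref{jensen}).

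\emph{Case (i).} Put $t=\tan(z/2)$ and $\tau=\tan(b/2)$. By periodicity, $V$ is a subharmonic function of $t$ on $\Omega_\tau\setminus\{\pm i\}$. In the upper and lower half-planes, $|y|=\ln|(t\pm i)/(t\mp i)|$ is the Green function with pole at $\pm i$. Green functions increase with the domain, so
\[
|y|\leq\Gamma(t):=\mathcal G(t,i)+\mathcal G(t,-i).
\]
Thus $Y=V-\Delta\Gamma/2$ is nonpositive, and it extends subharmonically across $\pm i$. Since $\Gamma(0)=2\arsinh\tau$, Eq.~(\ref{jensen}) follows. Under the additional assumptions of the lemma, $Y$ is bounded near $\pm i$, hence harmonic there. It also tends to zero on the boundary, including the point $t=\infty$, which corresponds to $z=\pi$. This gives equality and completes the proof of Lemma~\ref{lem:jensen}.

We now evaluate Eq.~(\ref{Phi}). In (b), we have $\int_0^\delta G\,dx=\delta\arcosh(b/\delta)+b\arcsin(\delta/b)$ and $\arcsin(\delta/b)=\pi/2g$. Hence $\Phi=(gW/\pi)\arcosh(1/\sin\gamma)=W\Lambda_0(g)$.

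In (a), regard $\Phi$ as a function of $\tau$ and $\delta$. Then
\[
\frac{\partial\Phi}{\partial\tau}=\frac g\pi\int_{-\delta}^{\delta}\frac{dx}{\sqrt{\tau^2-\tan^2(x/2)}}-\frac2{\sqrt{1+\tau^2}}
=2\cos\frac b2\,\Big[\frac{2g}\pi\arcsin\frac{\sin(\delta/2)}{\sin(b/2)}-1\Big],
\]
which vanishes for the choice (\ref{b}). Along that choice,
\[
\frac{d\Phi}{d\delta}=\frac{2g}\pi\arcosh\frac{\tau}{\tan(\delta/2)}=\frac{2g}\pi\artanh\frac{\cos\gamma}{\cos(\delta/2)} .
\]
Since $\Phi\to0$ as $\delta\to0$, integration gives $\Phi=\Lambda(g,W)$.

\section{Protocols attaining the optimal exponent}\label{app:attain}
We place the zeros of the amplitudes according to an extremal measure, a standard method of logarithmic potential theory \cite{ST}.

\subsection{The density of zeros}
Let $gW<2\pi$, and take $b$ from Eq.~(\ref{b})(a). For $\im z>0$, define
\begin{equation}
H(z)=\frac g\pi\arctan\Bigg[\tan\gamma\,\sqrt{1-\frac{\sin^2(b/2)}{\sin^2(z/2)}}\Bigg]
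\end{equation}
with principal branches. Since $\sin^2(z/2)\notin[0,1]$ in this half-plane, the square root has positive real part. So $H$ is analytic and $2\pi$-periodic, with $0<\re H<g/2$ and $H(i\infty)=g\gamma/\pi=1/2$. The Schwarz integral formula in the variable $e^{iz}$ shows that $\varrho(x)=\re H(x+i0)/\pi$ is a bounded probability density on the circle, and that
\[
H(z)=\frac i2\int_{-\pi}^{\pi}\cot\frac{z-t}2\,\varrho(t)\,dt .
\]
The potential
\begin{equation}
U(z)=\int_{-\pi}^{\pi}\ln\Big|2\sin\frac{z-t}2\Big|\,\varrho(t)\,dt
\end{equation}
is continuous, and $U-|y|/2$ is bounded. In the upper half-plane, $\partial_xU=\im H$ and $\partial_yU=\re H$.

For $0<x<b$, the argument of the arctangent tends to $i\chi$, where $\chi=\tan\gamma\,[\sin^2(b/2)/\sin^2(x/2)-1]^{1/2}$. By Eq.~(\ref{b}), $\chi>1$ exactly when $x<\delta$. Therefore
\[
H(x+i0)=\begin{cases}g/2+(ig/\pi)\artanh(1/\chi),&0<x<\delta,\\ (ig/\pi)\artanh\chi,&\delta<x<b,\end{cases}
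\]
while $H(x+i0)$ is real for $b\leq x\leq\pi$. Both $\varrho$ and $U$ are even. It follows that $\varrho=g/2\pi$ in the interior of $J$, and that the rest of its mass lies on the arc $K=[b,2\pi-b]$. It also follows that $U$ increases on $[0,b]$ and is constant on $K$.

By the maximum principle, $V=U-U(\pi)$ is at most $|y|/2$. The equality case of Lemma~\ref{lem:jensen}, with $\Delta=1$, now gives
\begin{equation}\label{depth}
\min_JU-\max_{\mathbb R}U=U(0)-U(\pi)=B-\frac g{2\pi}\int_JG\,dx=-\frac{\Lambda(g,W)}2 .
\end{equation}

\subsection{Accuracy gain}
Let $m=\lceil gNW/2\pi\rceil\leq N$, $h=W/m$ and $x_j=-\delta+jh$, and take $f_k$ from Eq.~(\ref{fk}). Let $R$ be the product of $N+1-m$ factors $2\sin[(\theta-t_l)/2]$, where the $t_l$ are equally spaced quantiles of $\varrho$ restricted to $K$. Define
\[
\ket{\Psi(\theta)}=C\,R(\theta)\sum_{k=0}^{m-1}f_k(\theta)\ket k ,
\]
with $C>0$ chosen so that $\max p=1$. Each component has $N$ factors, so Lemma~\ref{lem:real} applies. The common factor $R$ has no zero in $J$ and does not affect the conditional statistics. By Eq.~(\ref{telescope}), $\varepsilon\leq h/2\leq\pi/(gN)$ on $J$.

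It remains to estimate $p$. The normalized counting measures of the zeros of $Rf_k$ converge weakly to $\varrho\,dx$, uniformly in $k$. Replace the kernel $\ln|2\sin(x/2)|$ by its maximum with $-L$. The truncated kernel is continuous, so the truncated potentials of the zeros converge uniformly to that of $\varrho$. Since $\varrho$ is bounded, the latter tends uniformly to $U$ as $L\to\infty$. Truncation can only increase a potential, so
\[
N^{-1}\ln|Rf_k|\leq U+o(1)
\]
uniformly in $k$ and real $\theta$. Hence $C\geq e^{-NU(\pi)-o(N)}$.

For $\theta\in J$, choose $k$ with $\theta\in[x_k,x_{k+1}]$. On each side of $\theta$, the successive zeros of $f_k$ are at distances at least $h,2h,\dots$, and the zeros of $R$ are at distance at least $b-\delta$. Since $Nh\to2\pi/g$, truncation changes $N^{-1}\ln|Rf_k(\theta)|$ by only $O(e^{-L})$ for large $L$, uniformly in $N$ and $\theta$. For this $k$, therefore, $N^{-1}\ln|Rf_k(\theta)|\to U(\theta)$ uniformly on $J$. Equation~(\ref{depth}) gives $\min_Jp\geq e^{-N\Lambda-o(N)}$.

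\subsection{Information gain}
Choose $g'>g$ and $W'>W$ with $g'W'<2\pi$, and form $H$, $\varrho$ and $U$ for these values. Let $t_1,\dots,t_N$ be equally spaced quantiles of $\varrho$. For fixed $\eta>0$, use the protocol (\ref{optimal}) with
\[
E(z)=C\prod_{j=1}^N2\sin\frac{z+i\eta-t_j}2 ,
\]
again normalized by $\max p=1$. All zeros of $E$ lie in the lower half-plane. The kernels are now smooth on the real axis, so, uniformly in real $\theta$,
\[
\frac1N\ln\Big|\frac{E(\theta)}C\Big|\to U(\theta+i\eta),\qquad
\frac{\sqrt{\IQ(\theta)}}N=\frac2N\,\partial_y\ln|E|\to2\,\re H(\theta+i\eta).
\]
As $\eta\to0$, the second limit tends to $g'$ uniformly on $J$, because $J$ lies in the interior of the larger window. For small $\eta$ and large $N$, the protocol thus has information gain $g$. The first limit tends uniformly to $U(\theta)$. By Eq.~(\ref{depth}), $\liminf N^{-1}\ln P_{\rm inf}\geq-\Lambda(g',W')$. Letting $(g',W')\to(g,W)$ completes the proof of Theorem~\ref{thm:cost}(a).

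\subsection{Arbitrary generators}
Fix a small $w>0$ and cut the evolution into $N=\lceil\Delta W/w\rceil$ steps. The rescaled phase $\vartheta=\theta\Delta/N$ lies in $[-w/2,w/2]$. On this window, run the protocols above with gain $c_wg$, where $c_w=w/[2\sin(w/2)]\geq1$.

The information protocol has QFI at least $g^2\Delta^2$ with respect to $\theta$. The estimates of the accuracy protocol lie in the window, so $|\vartheta_e-\vartheta|\leq2c_w|\sin[(\vartheta_e-\vartheta)/2]|$. Its root-mean-square error in $\vartheta$ is therefore at most $c_w\varepsilon\leq\pi/(gN)$, which corresponds to $\pi/(g\Delta)$ in $\theta$. In both cases,
\[
\liminf_{\Delta W\to\infty}\frac{\ln P}{\Delta W}\geq-\frac{\Lambda(c_wg,w)}w,\qquad P\in\{P_{\rm inf},P_{\rm acc}\}.
\]
As $w\to0$, the right side tends to $-(g/\pi)\artanh\cos(\pi/2g)=-\Lambda_0(g)$. This completes the proof of Theorem~\ref{thm:cost}(b).

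\end{document}
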